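\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PLS}{\texttt{PLS}}
\newcommand{\is}{\textsc{IS}}
\newcommand{\ns}{\textsc{NashStable}}
\newcommand{\oepa}{\textsc{One\-Enemy\-Party\-Affiliation}}
\newcommand{\nepa}{\textsc{No\-Enemy\-Party\-Affiliation}}
\newcommand{\eps}{\varepsilon}

\title{Exact thresholds for computing stable outcomes in\\
symmetric additively-separable hedonic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a symmetric additively-separable hedonic game the players are the nodes of an edge-weighted graph, and the utility of a player is the weight of her edges inside her coalition. Gairing and Savani showed that finding an individually stable outcome is \PLS-complete. Their reduction uses five coalitions, an unbounded number of negative edges, and unbounded degree. We find the exact threshold for all three parameters at once. The problem is \PLS-complete with three coalitions, three negative edges and maximum degree four, and it is solvable in polynomial time as soon as any one of these numbers is lowered. The hardness result also holds for Nash stability. It rests on a new completeness theorem for party affiliation games: with three parties, each tied to a fixed leader, a stable outcome is hard to find even if nobody has an enemy and nobody has more than four friends.
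\end{abstract}

\section{Introduction}

Hedonic games model the formation of groups by players who care only about the members of their own group \cite{DG80}. Two standard solution concepts are due to Bogomolnaia and Jackson \cite{BJ02}. An outcome is Nash stable if no player wants to change her coalition. It is individually stable if every such change is vetoed by a member of the coalition that she wants to join. For symmetric additively-separable preferences both kinds of outcome exist, so the question is how hard they are to find.

Gairing and Savani \cite{GS} proved that both search problems are \PLS-complete. Their main technical theorem is that two-party affiliation games remain hard when each player has at most one enemy. From it they derive the hardness of individual stability with five coalitions. They solve the case of two coalitions in polynomial time, and they ask what happens with three or four coalitions and on graphs of bounded degree. We answer these questions for individual stability. We also determine how many pairs of enemies are needed for hardness.

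\subsection{The model}

A game is an undirected graph $G=(V,E,w)$ with nonzero integer weights, whose $n$ nodes are the players. The ends of a positive edge are \emph{friends} and the ends of a negative edge are \emph{enemies}. The \emph{enemy graph} consists of the negative edges and their ends. An \emph{outcome} is a partition of $V$ into coalitions. The utility of a player is the total weight of her edges to her own coalition.

A \emph{deviation} moves one player to another coalition, possibly an empty one, and strictly raises her utility. It is \emph{feasible} if that coalition contains none of her enemies. An outcome is \emph{Nash stable} if it has no deviation, and \emph{individually stable} if it has no feasible deviation. Every deviation raises the total weight of the edges inside coalitions, which we call the \emph{potential}. Hence stable outcomes exist.

\subsection{An example}

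With three coalitions $0,1,2$, friendship can imitate enmity. Suppose that $u$ is confined to $\{0,1\}$ and $v$ to $\{0,2\}$. Join them by an edge of weight $2$, and give $u$ a bonus of $1$ in coalition $1$ and $v$ a bonus of $1$ in coalition $2$. The placements $(0,0)$ and $(1,2)$ are worth $2$, and the other two are worth $1$. So $v$ tends to copy $u$, with coalition $1$ renamed to $2$. Three such renamings,
\[
(0,1)\to(0,2)\to(1,2)\to(1,0),
\]
exchange $0$ and $1$. However, confining a player uses two of her edges. In degree four this leaves nothing for steering her, and most of our work goes into overcoming this.

\subsection{Local search and the class \PLS}

A problem in \PLS\ \cite{JPY88} asks for a local optimum. An initial solution, the value of a solution, and a better neighbour (if there is one) must all be computable in polynomial time. A reduction maps instances forwards and local optima backwards, both in polynomial time. All problems below are in \PLS, with the potential as objective. We use the completeness of \textsc{CircuitFlip} \cite{JPY88}: given a Boolean circuit, find an input whose output, read as a binary number, cannot be increased by flipping one input bit.

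\subsection{Computational problems}

\ns\ and \is\ ask for a Nash stable and an individually stable outcome. In $k$-\is\ and $k$-\ns\ only $k$ coalitions are available, some of which may be empty. We allow $k=\infty$, which means no restriction. \oepa\ is $2$-\ns\ on games in which every player has at most one enemy. Our key problem has one more party and no enemies.

\begin{definition}
An instance of \nepa\ is a graph with positive weights and three distinguished nodes $s_0,s_1,s_2$, called \emph{supernodes}. A \emph{colouring} gives each node a colour, and gives $s_i$ the colour $i$. It is \emph{stable} if no node other than a supernode can change her colour so as to increase the weight of her edges to nodes of her own colour. The task is to find a stable colouring with the colours $0,1,2$.
\end{definition}

Equivalently, the task is to find a three-terminal cut that is locally minimal under moves of a single node.

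\subsection{Our results}

\begin{theorem}\label{t:main}
Let $k\ge2$, $\Delta$ and $\nu$ be integers or $\infty$. Consider $k$-\is\ on games of maximum degree at most $\Delta$ with at most $\nu$ negative edges. This problem is \PLS-complete if
\[
k\ge3,\qquad \Delta\ge4\qquad\text{and}\qquad \nu\ge3,
\]
and it is solvable in polynomial time in all other cases. In the hard range, $k$-\ns\ is \PLS-complete as well.
\end{theorem}

The main step is that \nepa\ is \PLS-complete in degree four (Theorem~\ref{t:key}). A simpler version of the same construction gives the main technical theorem of \cite{GS} in degree four (Corollary~\ref{c:oepa}). We also classify fixed enemy graphs: \is\ is polynomial if the enemy graph is bipartite, and \PLS-complete otherwise (Proposition~\ref{p:bip} and Theorem~\ref{t:hard}). Table~\ref{tab} summarizes the picture. We do not settle Nash stability in degree three.

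\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Restriction & Individual stability & Nash stability\\
\hline\hline
two coalitions & P \cite{GS} & \PLS-complete \cite{SY91}\\
two negative edges & P (Proposition~\ref{p:two}) & P (Proposition~\ref{p:two})\\
degree three & P (Theorem~\ref{t:cubic}) & open\\
\hline
three coalitions, three negative & \PLS-complete & \PLS-complete\\
edges, and degree four & (Theorem~\ref{t:hard}) & (Theorem~\ref{t:hard})\\
\hline
\end{tabular}
\caption{The complexity of finding a stable outcome.}\label{tab}
\end{table}

\subsection{Related work}

The closest earlier work is \cite{GS}. Hanaka, Kiya, Maei and Ono \cite{HKMO} later proved that \ns\ is \PLS-complete in degree seven, with an unbounded number of negative edges. We know of no earlier hardness result for \is\ in bounded degree.

Local max-cut was proved \PLS-complete by Sch\"affer and Yannakakis \cite{SY91}, and in degree five by Els\"asser and Tscheuschner \cite{ET11}. Poljak \cite{Pol95} solved degree three by replacing the weights with small equivalent ones. Our algorithm for degree three follows his strategy, but three or more coalitions impose further inequalities on the new weights, and these need a different argument.

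Lolakapuri et al.\ \cite{LBNPD} proved hardness for weighted discrete preference games of bounded degree in which distances between strategies are one or two. \nepa\ is such a game with three strategies, all at distance one. For the latter metric, Ishizuka and Kamiyama \cite{IK} bound the length of best-response sequences in unweighted games.

Our reduction borrows several ideas. Supernodes, and the use of players confined to two coalitions to build logic from positive edges, come from \cite{GS}. Such confined nodes also appear in the NP-hardness proof for three-terminal cuts \cite{DJPSY}. Alternating between two copies of a circuit goes back to \cite{Kre89,SY91}. Light circuits that look at some nodes and bias others come from \cite{MT10,ET11}. Nodes at which a light edge decides between two nearly equal heavy edges drive the exponential lower bounds of \cite{MT10,MS}.

\subsection{Outline of the paper}

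Section~\ref{s:few} solves games with few enemies. Section~\ref{s:key} proves that \nepa\ is \PLS-complete. Section~\ref{s:is} gives the algorithm for degree three and completes the proof of Theorem~\ref{t:main}. Section~\ref{s:open} lists open problems.

\section{Games with few enemies}\label{s:few}

Both results in this section produce at most two coalitions, so they hold for every $k\ge2$.

\begin{proposition}\label{p:two}
If there are at most two negative edges, a Nash stable outcome can be found in polynomial time.
\end{proposition}

\begin{proof}
Take an outcome of maximum potential. The negative edges between its coalitions form a loopless graph on the coalitions with at most two edges, and this graph is bipartite. Merging the coalitions on each side brings no new negative edge inside a coalition, so it does not lower the potential. Thus some outcome with at most two coalitions has maximum potential, and it is Nash stable. To find one, try all placements of the ends of the negative edges, and complete each by a minimum cut in the positive edges.
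\end{proof}

The next observation adapts the algorithm for $2$-\is\ in \cite{GS}.

\begin{proposition}\label{p:bip}
If the enemy graph is bipartite, an individually stable outcome can be found in polynomial time.
\end{proposition}

\begin{proof}
Compute a minimum cut in the positive edges that separates the two sides of the enemy graph. All utilities are nonnegative, so nobody wants to be alone. A player with an enemy is vetoed in the other coalition. A player without enemies gains nothing there, since the cut is minimum.
\end{proof}

\section{Key technical result: \nepa\ is \PLS-complete}\label{s:key}

\begin{theorem}\label{t:key}
\nepa\ is \PLS-complete on graphs of maximum degree four. In the hard instances every supernode has degree one, and allowing colours other than $0,1,2$ creates no new stable colourings.
\end{theorem}

We reduce from \textsc{CircuitFlip}. Encode an input $x$ by the string that lists the output of the circuit, then $x$, and then the values of all gates, which we take to have fan-in at most two. A string in $\{0,1\}^m$ is \emph{valid} if it is such an encoding. Validity is a conjunction of conditions on at most three bits each.

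For any string $Z$, let $S(Z)$ be the encoding of the first better neighbour of the input stored in $Z$, or of that input itself if it has no better neighbour. Then $S(Z)$ is always valid. With strings ordered lexicographically, it suffices to find
\begin{equation}\label{e:goal}
\text{a valid string $X$ with } S(X)\le X.
\end{equation}

We first describe a system of variables and clauses. We then build a graph in which every variable takes a prescribed value unless a clause prevents it.

\subsection{Variables and clauses}\label{s:clauses}

We use two \emph{registers} $X,Y\in\{0,1\}^m$ and a further string $r=r_1\cdots r_m$. For $Z\in\{X,Y\}$ and $1\le j\le m$, let $T_j^Z$ be the predicate
\[
Z\text{ is valid}\quad\text{and}\quad Z_1\cdots Z_j\ \ge\ r_1\cdots r_{j-1}1 .
\]
Each $T^Z_j$ gets its own circuit. The circuit consists of AND and OR gates of fan-in two, its inputs are literals of $Z$ and of $r_1,\dots,r_{j-1}$, and \emph{the two inputs of an OR gate are never both true}. To obtain it, write each validity condition as the disjunction of its minterms. The comparison is $L_1$, where $L_j=Z_j$ and, for $i<j$,
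\[
L_i=(Z_i\wedge\neg r_i)\vee\Big(\big((Z_i\wedge r_i)\vee(\neg Z_i\wedge\neg r_i)\big)\wedge L_{i+1}\Big).
\]

The \emph{variables} are the bits of $X$ and $Y$ and one variable for every gate. We write $\tau_j^Z$ for the variable of the output gate of $T_j^Z$. A gate variable need not equal the \emph{correct value} of its gate, which is the value computed by the circuit from $Z$ and $r$.

A \emph{clause} $(h;B)$ has a \emph{head} literal $h$ and a \emph{body} $B$ of one or two literals. It is satisfied if one of these literals is true. There are two kinds.
\begin{itemize}
\item \emph{Gate clauses.} A gate $g=a\wedge b$ has the clauses $(\neg g;a)$ and $(\neg g;b)$. A gate $g=a\vee b$ has the clause $(\neg g;a,b)$.
\item \emph{Output clauses.} For each $j$ there is the clause $(\tau_j^Y;\tau_j^X)$.
\end{itemize}
Order the clauses by $j$. For each $j$, list the gate clauses from the inputs towards the outputs, and then the output clause.

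Every clause $K$ has a bit $r_K$, its \emph{detector}, and $r_j$ is defined to be the detector of the $j$th output clause. Detectors do not count as variables. A clause is \emph{enabled} if all earlier gate clauses have detector $1$.

Register $Y$ is \emph{active} if $Y$ is valid and, in addition, $X$ is invalid or $X<Y$. Otherwise $X$ is active. Each variable has a \emph{wish}:
\begin{itemize}
\item $X$ wishes to equal $r$, and $Y$ wishes to equal $S(X)$.
\item A gate variable wishes to be $1$ if all gate clauses have detector $1$, its register is active, and its correct value is $1$. Otherwise it wishes to be $0$.
\end{itemize}
A true literal is \emph{leaving} if its variable differs from its wish. Literals of $r$ are never leaving.

Finally, in each enabled clause $K$ we \emph{choose} at most one literal. If $r_K=1$, some body literal is true, and the head is false or leaving, we choose the first true body literal. Otherwise we choose the head if it is true, and nothing if it is false. Nothing is chosen in a clause that is not enabled.

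\subsection{Components}

Every lemma in the rest of this section refers to a stable colouring, in which any number of colours may be used. Until the last step of the construction, supernodes may have large degree and parallel edges.

A \emph{pair} is an ordered pair $(\alpha,\beta)$ of distinct colours from $\{0,1,2\}$. A node with this pair is \emph{on} if her colour is $\alpha$, \emph{off} if it is $\beta$, and \emph{proper} if she is on or off.

\paragraph{Relays.}
A \emph{relay} is a path $v_0,\dots,v_{l+1}$ whose edges have \emph{strengths} $R_0>\dots>R_l>0$. The inner nodes $v_1,\dots,v_l$ have pairs, and the pairs of consecutive inner nodes agree in exactly one position. The first and last edges have weight equal to their strength. The other edges have twice that weight.

Each inner node is joined to the supernodes of her two colours by edges of weight $10R_0$. For each inner neighbour, we add the strength of the edge between them to her supernode edge for the colour that they do not share. Inner nodes have degree four. Any pair can be turned into any other along a relay with at most four inner nodes.

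\begin{lemma}\label{l:relay}
The inner nodes of a relay are proper. If $v_0$ has one of the two colours of $v_1$, then $v_1$ has the colour of $v_0$, and the inner nodes are all on or all off.
\end{lemma}

\begin{proof}
A colour outside the pair earns at most $4R_0$, so inner nodes are proper. An edge of strength $R_i$ between inner nodes, together with its correction, gives each end an advantage of exactly $R_i$ for being in the same state (on or off) as the other end. The first edge gives $v_1$ an advantage of $R_0$ for the colour of $v_0$. The last edge affects the comparison at $v_l$ by at most $R_l$. The strengths decrease, so each inner node follows the previous node.
\end{proof}

\paragraph{Signals.}
Suppose that some nodes take only the colours $0$ and $1$, and that $h$ is a function of their colours, given by a circuit. A \emph{signal} for $h$ is a node with a prescribed pair who is always proper, and who is on exactly when $h=1$. She has one outgoing edge of prescribed weight, which may be attached to any node.

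Signals are built as follows. A \emph{follower} has one incoming edge that outweighs her at most two outgoing edges together, so she copies the node at its other end. An AND node has three edges of equal weight, to her two inputs and to $s_0$, and one lighter outgoing edge. Negation, and the final change to the prescribed pair, are done by relays. Weights are assigned backwards from the outgoing edge.

A node on which signals depend needs only one additional edge, her \emph{reading edge}, which leads to a binary tree of followers. The weight of this edge depends only on the signals that read her. All these nodes have degree at most four.

\paragraph{Cells.}
A cell lets a light signal steer a node that has heavy edges, while also keeping that node proper. A cell with pair $(\alpha,\beta)$ and parameters $\eps,R,W$ is the cycle
\[
c,\ e_1,\ g_1,\ e_2,\ o,\ g_2,\ e_3,\ t,\ n_1,\ n_2,\ n_3,\ n_4 .
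\]
Starting from $ce_1$, its edges have strengths $R,R-2\eps,\dots,R-22\eps$. The paths
\[
(c,e_1,g_1),\qquad(g_1,e_2,o),\qquad(g_2,e_3,t),\qquad(t,n_1,n_2,n_3,n_4,c)
\]
are relays, and the remaining edge $og_2$ has weight equal to its strength. With $\gamma$ the third colour, $n_2,n_3,n_4$ have the pairs $(\alpha,\gamma),(\beta,\gamma),(\beta,\alpha)$. All other nodes have the pair $(\alpha,\beta)$. The cell is attached as follows.
\begin{itemize}
\item Node $c$ is joined with weight $30\eps$ to a signal with pair $(\alpha,\beta)$, the \emph{wish} of the cell.
\item Each of the \emph{guards} $g_1,g_2$ is joined to a \emph{first input} with weight $W$ and to a \emph{second input} with weight $W+\eps$. The second input is $s_\beta$ unless we say otherwise. If an input is a signal, each guard gets her own copy. An input is on if its colour is $\alpha$.
\item The \emph{output} $o$ has two \emph{side edges} of the same weight $w$.
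\item Node $t$ may carry a reading edge of weight at most $\eps$.
\end{itemize}
We put $R=22\eps+2w+1$ and $W=2R+1$. All degrees are at most four, and the weight of the wish does not depend on $w$.

A cell is \emph{free} if its inputs are $s_\alpha$ and $s_\beta$. The output is \emph{held} if she is proper and her side edges give her current colour strictly more than the other colour of her pair.

\begin{lemma}\label{l:cell}
Suppose that (i) both inputs have colours in $\{\alpha,\beta\}$, or (ii) the second input is $s_\beta$ and both side neighbours have colours in $\{\alpha,\beta\}$. Then all nodes of the cycle are proper, and the following hold.
\begin{itemize}
\item[(a)] If no input is on, then the guards and the output are off.
\item[(b)] If exactly one input is on, then $t$ has the colour of $o$. Moreover, $o$ is held, or the guards and $o$ all agree with the wish.
\end{itemize}
\end{lemma}

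\begin{proof}
The relay nodes are proper by Lemma~\ref{l:relay}. Node $c$ is proper because all her neighbours have colours in $\{\alpha,\beta\}$. Node $t$ copies $e_3$, since that edge outweighs her other edges together.

In case (i) the guards are proper because $W>2R$. Then $o$ is proper because each of her cycle edges outweighs both side edges together. If no input is on, both guards are off. Then $e_2$ is off, and so is $o$.

It remains to consider case (ii) with a first input whose colour is not in $\{\alpha,\beta\}$. Such a colour earns $o$ at most the weight of $og_2$, which is less than that of $e_2o$. So $o$ is proper, and both cycle neighbours of each guard are proper. For a guard, $\beta$ earns at least $W+\eps$, $\alpha$ earns at most $2R$, and any other colour earns at most $W$. Hence the guards are off, and so are $e_2$ and $o$. This proves properness and (a).

Now let exactly one input be on, so that we are in case (i). The inputs favour one colour of a guard by only $\eps$, while her incoming cycle edge is heavier than the outgoing one by $2\eps$. So each guard copies the previous node of the cycle. In particular $o,g_2,e_3,t$ have the same colour.

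If $o$ is not held, she also copies the previous node. Then $c,e_1,\dots,t,n_1$ all have the same colour, and $n_4$ has the other colour of the pair. If $c$ disagreed with the wish, she could raise her utility from $R$ to $R-22\eps+30\eps$. This proves (b).
\end{proof}

\paragraph{Lines.}
Literals are transmitted along \emph{lines}. A member of a line has a \emph{predecessor}, one or two \emph{successors}, and a wish. A member is either a single node, joined with weight $30$ to her wish signal, or the output of a cell with $\eps=1$. Lines consist of three kinds of parts.

A \emph{fork} is a single node with the same pair as her predecessor and her successors. She has edges of weights $w_1,w_2$ to two successors, and an edge of weight $w_1+w_2+1$ to her predecessor. A successor may be the supernode of her off colour, which counts as being off.

A \emph{switch} is the output of a cell with pair $(1,0)$ whose first input is a signal. Her side edges go to her predecessor and her successor.

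An \emph{inverter} leads from a predecessor with pair $(\alpha,\beta)$, where $\{\alpha,\beta\}=\{0,1\}$, to a successor with pair $(\beta,\alpha)$. It has five consecutive members $x_1,\dots,x_5$, whose wishes are always all on or all off. Let $u=2W-1$, where $W$ is the parameter of the cell of $x_5$.
\begin{itemize}
\item $x_1$ is a single node with pair $(\alpha,\beta)$. She has edges of weight $u+1$ to her predecessor and to $s_\beta$.
\item $x_2$ and $x_3$ are outputs of free cells with pairs $(\alpha,2)$ and $(\beta,2)$. The edges $x_1x_2$, $x_2x_3$, $x_3x_4$ are their side edges and have weight $u$.
\item $x_4$ is a single node whose wish has the pair $(\beta,2)$. She is the one node who may use all three colours. We call her on if her colour is $\beta$, and off otherwise.
\item $x_5$ is the output of a cell with pair $(\beta,\alpha)$ and first input $x_4$. Her side edges go to $s_\beta$ and to the successor.
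\end{itemize}
Forks, $x_1$ and $x_4$ all have degree four.

\subsection{The graph}

\paragraph{Type 1: Variables.}
Every variable is the output of a free cell with pair $(1,0)$. Her value is her colour, and signals read it at the node $t$ of the cell. One side edge leads to the root of a binary tree of forks with pair $(1,0)$, which serves the positive literal. The other leads to a tree of forks with pair $(0,1)$, which serves the negative literal. As the predecessor of a root, the variable counts as on exactly when the corresponding literal is true.

Each tree has one outgoing edge for each occurrence of its literal. Unused successors are supernodes. Each root has such a successor, and we choose the weights of these two edges so that the side edges of the variable are equal.

\paragraph{Type 2: Occurrences.}
Each occurrence of a literal in a clause $K$ has a line. It starts at the variable and runs through the tree of the literal. If the literal is negative, it then passes through an inverter. Next comes a switch whose input signal says that $K$ is enabled. The line ends in a \emph{last fork}, whose successors are the two guards of a cell of Type~3.

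For a literal $r_i$ or $\neg r_i$, the predecessor of the switch is simply a signal with pair $(1,0)$ for the truth value of that literal.

\paragraph{Type 3: Detectors.}
Each clause $K$ has two cells with pair $(1,0)$ and $\eps=1$, with outputs $p$ and $q$. The first input of the cell of $p$ is the last fork of the head. The inputs of the cell of $q$ are the last forks of the body literals, with $s_0$ as second input if the body has one literal.

An \emph{inner inverter} has predecessor $q$ and successor $p$. In her role as this successor, and only there, $p$ counts as on when her colour is $0$. The detector $r_K$ is a node adjacent to $p$, $q$ and $s_1$. Thus:
\begin{itemize}
\item the side edges of $p$ go to $r_K$ and to $x_5$, and have some weight $\rho$;
\item the side edges of $q$ go to $r_K$ and to $x_1$, and have weight $\sigma=u+1\ge\rho$;
\item the edge from $r_K$ to $s_1$ has weight $\sigma$, and the reading edge of $r_K$ has weight less than $\rho$.
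\end{itemize}

\paragraph{Type 4: Wishes of variables.}
These are signals for the wishes defined in Section~\ref{s:clauses}.

\paragraph{Type 5: All other wishes.}
A member of a line of Type~2, including a fork in a tree, wishes to be on exactly when she lies on the line of a chosen occurrence. The cell of $p$ wishes to be on exactly when the head is chosen. The cell of $q$ and the inner inverter wish to be on exactly when a body literal is chosen.

\paragraph{Weights.}
The weights can be fixed in the following order, without circularity.
\begin{enumerate}
\item The signals of Type~5 have outgoing weight $30$.
\item We fix $\eps$ first for the gate variables, then for the bits of $Y$, and then for the bits of $X$. When we reach a variable, all signals that read her are already fixed. We let $\eps$ be the weight of her reading edge, and this fixes the signal for her own wish.
\item We treat the clauses from last to first. The detector $r_K$ is read only by wishes and by signals that enter the lines of later clauses. So the weight of her reading edge is known, and we let $\rho$ exceed it by one. This determines the inner inverter, the two cells, and the lines of $K$ backwards as far as the trees.
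\item We fix the trees, then the side edges of the variables, and then the parameters $R$ and $W$ of their cells.
\item We replace the edges at each supernode by a binary tree of followers, with one leaf for each edge. The followers have the colour of their supernode, so the other nodes are unaffected.
\end{enumerate}
The graph has polynomial size and maximum degree four, and its supernodes have degree one. Every weight is at most a constant times one plus the sum of the weights chosen before it. Hence the weights have polynomially many bits.

\subsection{Stable colourings}

\begin{lemma}\label{l:proper}
Every node has a colour in $\{0,1,2\}$. Every node with a pair is proper, where we exclude the nodes $x_4$. For every clause, $r_K=p\vee q$. All signals have their intended values.
\end{lemma}

\begin{proof}
Signals are proper by Lemma~\ref{l:relay}. So Lemma~\ref{l:cell}(i) applies to the free cells and the switches. A fork has the colour of her predecessor or of her wish, because any other colour earns at most $w_1+w_2$. By induction all forks are proper. Lemma~\ref{l:cell}(i) now applies to the cells of $p$ and $q$.

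Each $x_1$ has a proper predecessor, so a colour outside her pair earns at most $u$, and she is proper. The successor of an $x_5$ is a switch or a node $p$, so Lemma~\ref{l:cell}(ii) applies to its cell. All neighbours of an $x_4$ now have colours in $\{0,1,2\}$, and hence so does she.

Consider $r_K$, whose reading edge is lighter than $\rho\le\sigma$. If $q=1$, colour $1$ earns her at least $2\sigma$. If $q=0$, the edges to $q$ and $s_1$ cancel and she copies $p$. So $r_K=p\vee q$.

Finally, the node $t$ of a variable has the colour of the variable by Lemma~\ref{l:cell}(b). So the signals read the correct Boolean values, and the nodes that compute them have colours in $\{0,1,2\}$.
\end{proof}

\begin{lemma}\label{l:line}
Every member of a line or of an inner inverter has the following properties.
\begin{itemize}
\item[(L1)] If she wishes to be on and her predecessor is on, then she is on.
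\item[(L2)] If she wishes to be off but is on, then her predecessor is on and one of her successors is on.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Forks.} The edge to the predecessor outweighs the edges to the successors by $1$, and the wish has weight $30$. So a fork agrees with her wish if her predecessor does, and also if both her successors do.

\emph{Switches.} A switch is on, or wishes to be on, only if her clause is enabled (Lemma~\ref{l:cell}(a) and Type~5). In that case exactly one input of her cell is on. By Lemma~\ref{l:cell}(b) she disagrees with her wish only if she is held, which means that both side neighbours have her colour.

\emph{Node $x_1$.} Apart from the wish, being off earns $u+1$, plus another $u+1$ if the predecessor is off. Being on earns $u+1$ if the predecessor is on, plus $u$ if $x_2$ is on. Both properties follow.

\emph{Node $x_2$.} Her side edges give $u$ to her on colour if $x_1$ is on, and $u$ to her off colour if $x_3$ is off. So she is held on only if both are on, and held off only if both are off. Apply Lemma~\ref{l:cell}(b).

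\emph{Node $x_4$.} Suppose that she wishes to be on and $x_3$ is on. Then $\beta$ earns at least $u+30>2W$, and no other colour earns more than $2W$. This is (L1).

Suppose that she is on but her wish has colour $2$. If $x_3$ were off, colour $2$ would earn $u+30>2W$, which is more than $\beta$ earns. If both guards of the cell of $x_5$ were off, $\alpha$ would earn $2W>u$, which is again more than $\beta$ earns. So $x_3$ is on and a guard is on. That cell wishes to be off, so $x_5$ is held by Lemma~\ref{l:cell}(b). One side edge of $x_5$ goes to $s_\beta$, so she can only be held on. This is (L2).

\emph{Node $x_3$.} She is held on only if $x_2$ and $x_4$ are on, which gives (L2). She is held off only if $x_2$ is off or $x_4$ has colour $2$. The latter is impossible when the wishes are on. Indeed, the guards of the cell of $x_5$ would be off by Lemma~\ref{l:cell}(a), and $x_4$ would earn $2W>u$ by moving to $\alpha$. This gives (L1).

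\emph{Node $x_5$.} She is never held off, which gives (L1). She is on only if $x_4$ is on, by Lemma~\ref{l:cell}(a), and she is held on only if her successor is on. This gives (L2).
\end{proof}

\begin{lemma}\label{l:detect}
\begin{itemize}
\item[(a)] The last fork of a chosen occurrence is on. If a last fork is on, then its literal is true and its clause is enabled.
\item[(b)] If $r_K=1$, then $K$ is satisfied.
\item[(c)] If $K$ is enabled and its head is true, then $r_K=1$.
\item[(d)] No enabled clause has two true body literals.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A chosen literal is true, so the first claim follows from (L1) along its line. Conversely, start at a last fork that is on and apply (L2) backwards. We reach either a member who wishes to be on, or the start of the line, which is then on. In both cases the literal is true. Also, either the last fork wishes to be on or the switch before her is on. In both cases the clause is enabled.

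(b) One of $p,q$ has colour $1$. By Lemma~\ref{l:cell}(a) an input of her cell is on. Now use (a).

(c) Suppose that $r_K=0$. Then $p=q=0$ and the head is chosen. The inner inverter wishes to be off and its predecessor $q$ is off. By (L2) all its members are off, so $x_5$ has colour $1$. The side neighbours of $p$ thus have colours $0$ and $1$, and $p$ is not held. Exactly one input of her cell is on, and the cell wishes to be on. By Lemma~\ref{l:cell}(b) we get $p=1$, a contradiction.

(d) By (b), all earlier gate clauses are satisfied. By induction, an earlier gate variable is $1$ only if its correct value is $1$. Two true body literals would therefore make both inputs of an OR gate true in the circuit.
\end{proof}

\begin{lemma}\label{l:block}
A leaving literal $\ell$ occurs in some enabled clause in one of two ways:
\begin{itemize}
\item[(H)] $\ell$ is the head, and no body literal is true; or
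\item[(B)] $\ell$ is in the body, and the head is false or leaving.
\end{itemize}
\end{lemma}

\begin{proof}
The variable of $\ell$ disagrees with her wish, so she is held by Lemma~\ref{l:cell}(b). Both her side neighbours have her colour, so the root of the tree of $\ell$ is on. Apply (L2) forwards from this root. We find an occurrence of $\ell$ in a clause $K$ such that either the occurrence is chosen, or its last fork and one of the guards after it are on. In both cases $K$ is enabled.

Suppose that the occurrence is chosen. If it is in the body, (B) holds by the rule for choosing. If it is the head, then $r_K=1$ by Lemma~\ref{l:detect}(c). The head is leaving, so the rule would have chosen a true body literal if there were one. Hence (H) holds.

Suppose that the occurrence is not chosen and is the head. The head is true, so a body literal is chosen and $r_K=1$. By Lemma~\ref{l:detect}(a) and (d), exactly one input of the cell of $q$ is on. As $r_K=1$, $q$ is not held off, so she is on. By (L1) the whole inner inverter is on, and $x_5$ has colour $0$. Hence $p$ is not held. Her cell has exactly one input on and wishes to be off, so both its guards are off. This is a contradiction.

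Finally, suppose that the occurrence is not chosen and is in the body, and that (B) fails. Then the head is true and not leaving, so it is chosen and $r_K=1$. Thus $p$ is not held at colour $0$, and she has colour $1$ by Lemma~\ref{l:cell}(b). As the successor of the inner inverter she is off. The inverter wishes to be off, so by (L2) its members $x_5,\dots,x_1$ are all off, and $x_1$ has colour $0$. Hence $q$ is not held. Her cell has exactly one input on, by Lemma~\ref{l:detect}(a) and (d), and it wishes to be off. So both its guards are off, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}]
By Lemma~\ref{l:proper}, a stable colouring uses only the colours $0,1,2$. We show in five steps that its register $X$ satisfies \eqref{e:goal}.

\emph{Step 1: every gate clause has detector $1$.}
Otherwise let $K$ be the first gate clause with $r_K=0$, and let $g$ be its gate. As $K$ is enabled, its head $\neg g$ is false by Lemma~\ref{l:detect}(c). So $g=1$, while $g$ wishes to be $0$. The leaving literal $g$ occurs only in clauses after $K$, and none of these is enabled. This contradicts Lemma~\ref{l:block}.

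Hence all clauses are enabled and all gate clauses are satisfied. In particular, a gate variable is $1$ only if its correct value is $1$.

\emph{Step 2: the gate variables of the active register have their correct values.}
Otherwise let $g$ be the first such variable that is wrong. Then $g=0$, its correct value is $1$, and $\neg g$ is leaving. This literal occurs only as the head of the clauses of $g$. Each of them has a true body literal, because the inputs of $g$ are correct. This contradicts Lemma~\ref{l:block}. It follows that all these variables agree with their wishes.

\emph{Step 3: the gate variables of the inactive register are $0$.}
They all wish to be $0$. Suppose that $g$ is the last one with value $1$, so that the literal $g$ is leaving. If it occurs in a gate clause, it is in the body. The head of that clause is the negation of a later gate variable, so it is true and not leaving. By Lemma~\ref{l:block}, $g$ must therefore satisfy (H) or (B) in an output clause, say the $j$th.

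Thus $T_j$ holds for the inactive register, which is therefore valid. The active register is then valid and at least as large, so $T_j$ holds for it too. By Step~2 the other literal of the output clause is true and not leaving. So neither (H) nor (B) holds, a contradiction.

\emph{Step 4: the inactive register equals its wish.}
Its literals occur only in the bodies of its own gate clauses. By Step~3 the heads of these clauses are true and not leaving. So none of its literals is leaving, by Lemma~\ref{l:block}.

\emph{Step 5: conclusion.}
Suppose that $Y$ is active. By Step~3 we have $\tau_j^X=0$ for all $j$. By Lemma~\ref{l:detect}(b) and (c) and Step~2, $r_j=1$ exactly when $T_j^Y$ holds. Since $Y$ is valid, $r_1\cdots r_{j-1}=Y_1\cdots Y_{j-1}$ implies $r_j=Y_j$. Hence $r=Y$. Step~4 gives $X=r=Y$, which contradicts the definition of $Y$ being active.

So $X$ is active, and Step~4 gives $Y=S(X)$. In particular $Y$ is valid. As $Y$ is not active, $X$ is valid and $S(X)=Y\le X$.
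\end{proof}

\begin{corollary}\label{c:oepa}
\oepa\ is \PLS-complete on graphs of maximum degree four.
\end{corollary}

\begin{proof}
Carry out the construction with the two colours $0$ and $1$. Join $s_0$ and $s_1$ by a negative edge that outweighs all other edges, and name the parties after them. Every node is now proper automatically. The third colour was needed only in relays and inverters.

In a relay from $(\alpha,\beta)$ to $(\beta,\alpha)$, give the four inner nodes the pairs $(\alpha,\beta)$, $(\alpha,\beta)$, $(\beta,\alpha)$, $(\beta,\alpha)$. Omit their supernode edges, use the strengths as weights, and negate the middle edge. Each inner node still follows the previous one.

Replace an inverter by the outputs of two free cells in series, with pairs $(\alpha,\beta)$ and $(\beta,\alpha)$. All their side edges have the same absolute weight, and the one between them is negative. Properties (L1) and (L2) hold as for a switch, and in Type~3 we get $\sigma=\rho$. The rest of the proof is unchanged, and no node has two negative edges.
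\end{proof}

\section{Individual stability}\label{s:is}

We begin with the algorithm for degree three and then derive the hardness results.

\begin{theorem}\label{t:cubic}
For $3\le k\le\infty$, $k$-\is\ is solvable in polynomial time on graphs of maximum degree three.
\end{theorem}

We first remove ties. Multiply all weights by $2^{|E|+1}$, and add a different power $2^i$, $0\le i<|E|$, to each positive edge. Signs and strict preferences are preserved. So an individually stable outcome of the new game is one of the old game. Different sets of positive edges now have different weights.

The heaviest positive edge at a node is her \emph{top} edge, and her other positive edges are \emph{low}. A node is \emph{dominated} if her top edge outweighs her low edges together. Otherwise she is \emph{balanced}. A balanced node has a top edge $a$ and two low edges $b,c$, with
\begin{equation}\label{e:bal}
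w(b)<w(a),\qquad w(c)<w(a),\qquad w(a)<w(b)+w(c).
\end{equation}
We ignore nodes without positive edges.

\begin{lemma}\label{l:small}
The positive edges have positive integer weights $w'$ with sum $O(n^2)$ such that, under $w'$, the top edge of each dominated node outweighs her low edges together, and \eqref{e:bal} holds at each balanced node.
\end{lemma}

\begin{proof}
A \emph{dart} is a positive edge with a direction. A walk is \emph{smooth} if, whenever it passes through a node, it goes from her top edge to a low edge or from a low edge to her top edge. We claim that every dart $d$ starts a smooth walk of length $O(n)$ that ends in one of two ways:
\begin{itemize}
\item[(i)] it enters a dominated node through her top edge; or
\item[(ii)] it enters a balanced node through one low edge, having passed through her earlier from the other low edge.
\end{itemize}

Form the digraph on darts whose arcs are the smooth transitions. If a dart as in (i) is reachable from $d$, take a shortest path to it. Otherwise let $D$ be a strongly connected component that is reachable from $d$ and has no outgoing arc. Compare, at each node $v$, the weight under $w$ of the darts of $D$ that enter $v$ with the weight of those that leave $v$.

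If a dart of $D$ enters through the top edge, then $v$ is balanced. Both darts that leave through the low edges are then in $D$, and together they are heavier. If darts of $D$ enter through low edges, the dart that leaves through the top edge is in $D$. It is heavier than these darts together, unless $v$ is balanced and both of them are in $D$.

The total weight entering nodes equals the total weight leaving them, so this exception occurs at some node. Walk from $d$ to one of her two entering low darts, and then within $D$ to the other. This proves the claim.

Now start walks as in the claim from every node. A dominated node starts three along her top edge and one along each low edge. A balanced node starts three along her top edge and two along each low edge. Let $w'(e)$ be the total number of times that $e$ is traversed, in either direction. There are $O(n)$ walks, so the sum of the weights is $O(n^2)$.

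At a given node, the walks that start there contribute amounts that satisfy the required inequalities strictly. A passage through the node adds $1$ to the top edge and $1$ to one low edge. An ending of kind (i) adds $1$ to the top edge of a dominated node. An ending of kind (ii), counted together with its earlier passage, adds $1$ to all three edges of a balanced node. Each of these contributions satisfies the required inequalities weakly, so their sum satisfies them strictly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cubic}]
A complete component on four nodes in the enemy graph is also a component of $G$, and we solve it separately by exhaustive search. By Brooks' theorem the rest of the enemy graph can be properly $3$-coloured in polynomial time \cite{Lov75}. So we can start from an outcome with at most three coalitions in which no enemies are together.

As long as some player has a feasible deviation, let her make a best one. Enemies never meet, so only positive edges contribute to utilities. We show that every step raises the potential with respect to $w'$. The process then stops after $O(n^2)$ steps.

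A player with at most two positive edges ranks the subsets of these edges in the same order under $w$ and $w'$. A player with three positive edges has no enemy, so she can join any coalition. If she is dominated, she joins her top neighbour, which is a gain under $w'$. If she is balanced and her two low neighbours are together, she joins them and gains at least $w'(b)+w'(c)-w'(a)>0$. If she is balanced and they are apart, she joins her top neighbour and gains at least $w'(a)-\max\{w'(b),w'(c)\}>0$.
\end{proof}

\begin{theorem}\label{t:hard}
\begin{itemize}
\item[(a)] For $3\le k\le\infty$, both $k$-\is\ and $k$-\ns\ are \PLS-complete on games of maximum degree four whose enemy graph is a triangle. In the hard instances, every stable outcome has exactly three coalitions.
\item[(b)] For every fixed non-bipartite graph $H$, both \is\ and \ns\ are \PLS-complete on games with enemy graph $H$.
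\end{itemize}
\end{theorem}

\begin{proof}
Nash stable outcomes are individually stable, so it suffices to decode the latter.

(a) Take an instance from Theorem~\ref{t:key}. Join its supernodes pairwise by edges of weight $-M$, where $M$ exceeds the sum of all other weights. The supernodes now have degree three.

Suppose that two supernodes share a coalition. Then they have negative utility. Since $k\ge3$, some available coalition, possibly an empty one, contains no supernode. Moving there is a feasible deviation. So in an individually stable outcome the supernodes are apart. No other player has an enemy, so no other player is ever vetoed. The outcome is therefore a stable colouring, and Theorem~\ref{t:key} applies.

(b) Take one copy of the instance for each triple of nodes of $H$, with that triple as its supernodes. Give the edges of $H$ weight $-M$, where $M$ exceeds the sum of all positive weights. In an individually stable outcome no two enemies are together, since either could leave to be alone. As $H$ is not bipartite, some triple lies in three different coalitions. On the copy for this triple, the outcome is a stable colouring.
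\end{proof}

The proof uses only deviations into coalitions that contain no enemy of the deviating player. Hence it also applies to the vote-in and sum-in stability of \cite{GS}, for every voting threshold.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The hard range is Theorem~\ref{t:hard}(a). For $k=2$ we use the result of \cite[Section~4]{GS} that $2$-\is\ is solvable in polynomial time on all games. The case $\nu\le2$ is Proposition~\ref{p:two}, and the case $k\ge3$, $\Delta\le3$ is Theorem~\ref{t:cubic}.
\end{proof}

\section{Open problems}\label{s:open}

For individual stability, the thresholds for the number of coalitions, the number of negative edges and the degree are now exact. For Nash stability the threshold for the number of negative edges is exact, but degree three remains open when three or more coalitions are available. Without vetoes, a player can be driven out of her coalition by an enemy who enters it. The potential must then respect inequalities that involve the negative weights, and Lemma~\ref{l:small} does not provide these.

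Our instances make no attempt to be planar. It would be interesting to know the complexity of \is\ on planar graphs with an unrestricted number of coalitions.

\end{document}
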